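\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Id}{\mathrm{I}_n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{Coro}[definition]{Corollary}
\theoremstyle{definition}
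\newtheorem{example}[definition]{Example}
\newtheorem*{remark}{Remark}

\title{On the minimax estimation of piecewise constant signals\\ over arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the minimax risk for signals with at most $s$ jumps on every weighted graph and for every $s$. Outside a low-complexity range, which we treat separately, the rate is the logarithm of the number of cuts of weight at most $s$, and it can be read off the Gomory--Hu tree. A single polynomial-time estimator attains this rate in a sharp oracle inequality, without knowing $s$ and without conditions on the graph or on the spacing of the jumps. In the sparse regime we also find the exact asymptotic constant on every graph: the problem is as hard as the hardest sparse normal means problem formed by disjoint vertex sets. For a tree with $n$ vertices and $\ell$ leaves the risk is asymptotic to $\sigma^2(s/n)\max\{\log(n/s),2\log(\ell/s)\}$.
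\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

This paper asks what it costs to estimate a signal that jumps across at most $s$ unknown edges of a given graph, and whether a computable estimator can meet that cost without knowing $s$.

Our starting point is \citet{orte18}. They prove oracle inequalities for the total variation regularized estimator on trees whose jumps are well separated from each other and from the branching points. One would like such an inequality on any graph, for any position of the jumps, and with a remainder that cannot be improved. The total variation penalty cannot deliver this even on the path \citep{fan18}, so we use a different estimator. The main difficulty is to find the right remainder: on a general graph the known upper and lower bounds differ by a factor equal to the average degree.

We prove three results, each valid on all connected weighted graphs. Let $\gamma_1\le\dots\le\gamma_{n-1}$ be the weights of a Gomory--Hu tree and put
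\[
H(s)=1+\max\{k\log(em/k):\ 1\le k\le m\le n-1,\ k\gamma_m\le s\}.
\]
\begin{itemize}
\item A polynomial-time estimator satisfies an oracle inequality with leading constant one and remainder of order $\sigma^2H(s)/n$, for all $s$ at once (Theorem~\ref{t:oracle}).
\item This remainder is the minimax rate as soon as $H(s)>2+\log n$ (Theorem~\ref{t:rate}). A second formula gives the minimax rate for all $s$ (Theorem~\ref{t:all}).
\item In the sparse regime the minimax risk equals $(2+o(1))\sigma^2\Lambda(s)/n$. Here $\Lambda$ is defined like $H$, with $\gamma_m$ replaced by the smallest $t$ for which there are $m$ disjoint vertex sets with boundaries of weight at most $t$ (Theorem~\ref{t:sharp} and Corollary~\ref{c:sharp}). This extends the theorem of \citet{dono92} on sparse vectors to all graphs.
\end{itemize}

The rest of Section~\ref{sec1} fixes the setting and discusses earlier work. Section~\ref{sec2} reduces a graph to a small collection of trees, and these to paths. Section~\ref{sec3} contains the oracle inequality, Section~\ref{sec4} the minimax rates and Section~\ref{sec5} the exact constant. Section~\ref{sec6} treats trees and other examples, and Section~\ref{sec7} lists what remains open. The proofs are in the appendices.

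\subsection{General framework}

Let $\G=(V,E)$ be a connected graph with $n\ge3$ vertices and edge weights $w_e>0$. We observe
\[
Y=f^0+\epsilon,\qquad \epsilon\sim\N_n(0,\sigma^2\Id),
\]
where $f^0\in\R^n$ is indexed by $V$ and $\sigma>0$ is known. For $f\in\R^n$ let $\partial f$ be the set of edges $\{u,v\}$ with $f_u\ne f_v$, and let $w(\partial f)$ be its total weight. With unit weights, $w(\partial f)=\norm{Df}_0$, where $D$ is the incidence matrix of $\G$. For a \textbf{budget} $s\ge0$ define the class of \textbf{piecewise constant signals} and its \textbf{minimax risk} by
\[
\F(s):=\{f\in\R^n:w(\partial f)\le s\},\qquad
\Risk(s):=\inf_{\widehat f}\sup_{f^0\in\F(s)}\ex\norm{\widehat f-f^0}_n^2 .
\]

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm and $\norm{f}_n^2=\norm{f}^2/n$. For $A\subseteq V$ we put $\partial A=\partial 1_A$, and $\Cu(s):=\{A\subseteq V:w(\partial A)\le s\}$ is the family of small cuts. The \textbf{pieces} of $f$ are the nonempty sets $\{v:f_v=a\}$; they need not be connected. The orthogonal projection onto a subspace $W$ is $\Pi_W$. We use $[m]=\{1,\dots,m\}$ and
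\[
\varphi(k,m):=k\log(em/k),\qquad 0<k\le m .
\]
This function increases in both arguments, and $k\le\varphi(k,m)\le m$. The letters $c,C$ and the symbol $\asymp$ refer to positive universal constants. In particular these never depend on the graph or its weights.

\subsection{Review of the literature}

\subsubsection{Minimax rates}

On the path, $n\Risk(s)/\sigma^2$ is of order $s\log(en/s)$ for $2\le s<n$ and of order $\log\log(16n)$ for $s=1$; see \citet{gao20} and the references there. The closest work on general graphs is \citet{fan18}. For unit weights, average degree $\bar d$ and $4\bar d\le s\le\abs E$ they show that
\[
c\,\frac{s}{\bar d}\log\frac{e\abs E}{s}\ \le\ \frac{n\Risk(s)}{\sigma^2}\ \le\ C\,s\log\frac{e\abs E}{s}.
\]
They obtain matching bounds for special weights, namely those in the spanning tree polytope, such as effective resistances. \citet{yu22} use these weights for partition recovery. We know of no earlier determination of the rate, or of the constant, for arbitrary graphs.

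We shall use two classical facts. Let $\varrho(k,m)$ be the minimax risk, in squared Euclidean loss, for a vector in $\R^m$ with at most $k$ nonzero entries observed in standard Gaussian noise. Then
\begin{align}
\varrho(k,m)&\ge c\,\varphi(k,m)&&\text{for all }1\le k\le m,\label{e:sparse1}\\
\varrho(k,m)&=(2+o(1))\,\varphi(k,m)&&\text{as }k\to\infty,\ m/k\to\infty.\label{e:sparse2}
\end{align}
See \citet{birg01} for the first, and \citet{dono92} and \citet{dono94} for the second.

\subsubsection{Oracle inequalities}

\begin{itemize}
\item \textbf{\citet{orte18}}, building on \citet{dala17}, consider trees made of $g$ paths whose constant segments have at least four vertices. The remainder for the total variation penalty is of order
\[
\sigma^2\log n\left(\frac{s}{\bar\Delta_h}+\frac{s+g}{n}\log\frac{n}{s+g}\right),
\]
where $\bar\Delta_h$ is a harmonic mean of distances between jumps. This is at least of order $\sigma^2s^2\log n/n$. Further results on this estimator are in \citet{hutt16}, \citet{orte19}, \citet{gunt20} and \citet{chat26}.
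\item \textbf{\citet{fan18}} prove that on the path, for $2\le s<n$ and any fixed tuning parameter, the same estimator has worst-case risk over $\F(s)$ at least $c\sigma^2\sqrt{s/n}\,(\log n)^{-5}$. For approximate $\ell_0$-penalized least squares they obtain the remainder $\sigma^2s\log\abs E/n$ on any graph, and a version in which jumps are weighted by effective resistance. Both can exceed our remainder by a power of $n$ (Example~\ref{x:ladder}).
\item \textbf{\citet{padi18}} reduce a graph to a path by depth-first search. \citet{shar13} and \citet{xu20} base estimators and tests on spanning trees. We use both devices. What matters here is which trees are taken and how their edges are ranked.
\end{itemize}

\subsubsection{Cuts and tree packings}

Gomory--Hu trees were related to multiway partitions by \citet{sara95}. \citet{karg00} counts small cuts with tree packings; see \citet{cong26} for recent bounds. The packing in Lemma~\ref{l:packing} is the lexicographically optimal base of \citet{fuji80}, also known as the ideal tree packing \citep{thor08}. The idea that too many small cuts force a sunflower, and hence many disjoint sets with small boundary, is due to \citet{gupt22}. Lemma~\ref{l:options} is a quantitative argument in that spirit, arranged so that no constant is lost in the exponent.

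\section{Approach for general graphs}\label{sec2}

By \citet{gomo61} there is a weighted tree $\T$ on $V$, computable in polynomial time, with two properties. First, the weight of each edge of $\T$ equals $w(\partial A)$, where $A$ is either side of that edge. Second, the lightest edge on the path of $\T$ from $u$ to $v$ has the weight of a minimum cut of $\G$ between $u$ and $v$. We fix such a \textbf{Gomory--Hu tree} and order its edges so that their weights satisfy $\gamma_1\le\dots\le\gamma_{n-1}$.

\begin{definition}[\textbf{Cut entropy}]
For $s\ge0$, with $k,m$ integers and $\max\emptyset=0$,
\[
H(s):=1+\max\{\varphi(k,m):1\le k\le m\le n-1,\ k\gamma_m\le s\}.
\]
\end{definition}

\begin{lemma}[Disjoint sets with small boundary]\label{l:disjoint}
Let $m\in[n-1]$.
\begin{enumerate}
\item[(a)] There are $\lceil m/2\rceil$ disjoint nonempty sets in $\Cu(2\gamma_m)$.
\item[(b)] If there are $m+1$ disjoint nonempty sets in $\Cu(t)$, then $\gamma_m\le t$.
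\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{l:disjoint}] See Appendix~\ref{appA}.\end{proof}

For $0\le r\le n-1$, deleting the first $r$ edges of $\T$ splits $V$ into $r+1$ sets. Let $\G_r$ be obtained from $\G$ by contracting each of these sets to a node. Loops are dropped, and parallel edges are merged by adding their weights. Thus $\G_{n-1}=\G$.

\begin{lemma}[A random spanning tree]\label{l:packing}
For every $r$ there are numbers $\tau_e>0$, indexed by the edges of $\G_r$, and a random spanning tree $T$ of $\G_r$ taking at most $(r+1)^2$ values, such that:
\begin{enumerate}
\item[(a)] $\pr(e\in T)=w_e/\tau_e$ for every edge $e$;
\item[(b)] if $e_1,\dots,e_r$ are the edges of $T$ in nondecreasing order of $\tau$, then $\tau_{e_i}\ge\gamma_{\lceil i/2\rceil}/4$ for all $i$.
\end{enumerate}
For rational weights, the numbers and the trees can be computed in polynomial time.
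\end{lemma}
\begin{proof}[Proof of Lemma \ref{l:packing}] See Appendix~\ref{appA}.\end{proof}

We now turn each of these trees into a path. List the nodes of $T$ as $u_0,\dots,u_r$ in the order in which a depth-first search first visits them. The pair $(u_{a-1},u_a)$ is called \textbf{gap} $a$, and its \textbf{route} is the path in $T$ between these two nodes. The nodes below any edge of $T$ form an interval of the list. Hence \emph{each edge of $T$ lies on at most two routes}. The \textbf{rank} $\rho(a)$ is the smallest $i$ such that $e_i$ lies on the route of $a$.

\begin{definition}[\textbf{Models and prior}]\label{d:prior}
A model $\mu=(r,T,K,B)$ is drawn as follows. Choose $r\in\{0,\dots,n-1\}$ with probability proportional to $(r+1)^{-2}$. Choose $T$ uniformly among the trees of Lemma~\ref{l:packing}, and $K\in[n]$ with probability proportional to $K^{-2}$. Include each gap $a\in[r]$ in $B$ independently with probability $q_a/(1+q_a)$, where
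\[
q_a:=\min\{1,(2K/\rho(a))^2\}.
\]
Let $\pi_\mu$ be the probability of $\mu$. The gaps in $B$ cut the list into $d_\mu:=\abs B+1$ runs, and $W_\mu\subseteq\R^n$ is the space of signals that are constant on each run.
\end{definition}

\begin{lemma}[Every signal has a cheap model]\label{l:model}
For every $s\ge0$ and $f\in\F(s)$ there is a model $\mu$ with $f\in W_\mu$ and $d_\mu+\log(1/\pi_\mu)\le CH(s)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{l:model}] See Appendix~\ref{appA}.\end{proof}

The next statement explains the name of $H$.

\begin{Coro}[Counting cuts]\label{c:cuts}
The class $\F(s)$ is covered by at most $e^{CH(s)}$ subspaces of dimension at most $CH(s)$. Moreover $\log\abs{\Cu(s)}\asymp H(s)$.
\end{Coro}
\begin{proof}[Proof of Corollary \ref{c:cuts}] See Appendix~\ref{appA}.\end{proof}

\section{Oracle inequality}\label{sec3}

We aggregate the least squares fits with the exponential weights of \citet{leun06}:
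\begin{equation}\label{e:est}
\widehat f:=\frac{\sum_\mu\omega_\mu\Pi_{W_\mu}Y}{\sum_\mu\omega_\mu},\qquad
\omega_\mu:=\pi_\mu\exp\left(-\frac{\norm{Y-\Pi_{W_\mu}Y}^2+2\sigma^2d_\mu}{4\sigma^2}\right).
\end{equation}
This estimator is not randomized and needs no input besides $Y$, $\sigma$ and the graph.

\begin{theorem}[Sharp oracle inequality for an arbitrary graph]\label{t:oracle}
For every $f^0\in\R^n$,
\[
\ex\norm{\widehat f-f^0}_n^2\le\inf_{f\in\R^n}\left\{\norm{f-f^0}_n^2+\frac{C\sigma^2}{n}H\big(w(\partial f)\big)\right\}.
\]
Given the trees of Lemma~\ref{l:packing}, $\widehat f$ can be computed exactly with $O(n^6)$ arithmetic operations and evaluations of the exponential function.
\end{theorem}
\begin{proof}[Proof of Theorem \ref{t:oracle}] See Appendix~\ref{appB}.\end{proof}

\section{Minimax rates}\label{sec4}

Lower bounds come from signals carried by a few out of many disjoint sets.

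\begin{definition}[\textbf{Entropy of disjoint sets}]
For $m\in[n]$ let $b_m$ be the smallest $t$ such that $\Cu(t)$ contains $m$ disjoint nonempty sets. Put
\[
\Lambda(s):=\max\{\varphi(k,m):1\le k\le m\le n,\ kb_m\le s\}.
\]
\end{definition}

Since $b_1=0$, we have $1\le\Lambda(s)\le n$.

\begin{theorem}[Optimality of the remainder]\label{t:rate}
For every $s\ge0$,
\[
\frac c3H(s/2)\le c\,\Lambda(s)\le\frac{n\Risk(s)}{\sigma^2}\le CH(s)
\qquad\text{and}\qquad H(s)\le\max\{3H(s/2),\,2+\log n\}.
\]
If $H(s)>2+\log n$, or if $s\ge2\gamma_{n-1}$, then
\[
\Risk(s)\asymp\frac{\sigma^2}{n}H(s)\asymp\frac{\sigma^2}{n}\log\abs{\Cu(s)} .
\]
\end{theorem}
\begin{proof}[Proof of Theorem \ref{t:rate}] See Appendix~\ref{appC}.\end{proof}

\begin{remark}
On every graph and for every $s$, the remainder in Theorem~\ref{t:oracle} is therefore at most $C\min\{\Risk(2s),\ \Risk(s)+\sigma^2\log n/n\}$.
\end{remark}

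In the remaining range the budget may be almost used up by a single cut, and the geometry of such cuts matters. Let $\mathfrak d(s)$ be the logarithm of the largest size of a family $\mathcal A\subseteq\Cu(s)$ with the following property: for some $A_0\in\Cu(s)$ and $r>0$, all $A\in\mathcal A$ satisfy $\abs{A\triangle A_0}\le r$, and all distinct $A,A'\in\mathcal A$ satisfy $\abs{A\triangle A'}>r/2$. This is a doubling dimension in the Hamming metric. Let $L(s)$ be the number of integers $j$ for which some $A\in\Cu(s)$ has $2^j\le\abs A<2^{j+1}$.

\begin{theorem}[Minimax rate for every graph and every budget]\label{t:all}
For every $s\ge0$,
\[
\Risk(s)\asymp\frac{\sigma^2}{n}\big(H(s/2)+\mathfrak d(s)+\log L(s)\big).
\]
\end{theorem}
\begin{proof}[Proof of Theorem \ref{t:all}] See Appendix~\ref{appC}.\end{proof}

\begin{remark}
For the path with $s=1$ the first two terms are bounded and $L(1)\asymp\log n$. We recover the iterated logarithm of \citet{gao20}. Since $H(1)\asymp\log n$, the last claim of Theorem~\ref{t:rate} does need a condition.
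\end{remark}

\section{The exact constant}\label{sec5}

Let $p(s)$ be the largest number of pieces of a signal in $\F(s)$. Counting cuts does not give the exact constant, because many different cuts are almost the same vector. The next result counts them only up to a small relative error. It shows that near any signal the entropy of $\F(s)$ is, to first order, at most that produced by disjoint sets.

\begin{theorem}[Local approximation by few subspaces]\label{t:local}
Let $s\ge0$, $\theta\in\F(s)$, $\eta\in(0,1)$ and $d_*:=63\,p(s)/\eta$. There is a family $\W$ of subspaces of dimension at most $d_*$, depending on $\theta$ only through $\partial\theta$, such that
\[
\log\abs\W\le\Lambda(s)+3\log n+Cd_*\log(2\log n)
\]
and
\[
\min_{W\in\W}\dist^2(f-\theta,W)\le2\eta\norm{f-\theta}^2\qquad\text{for all }f\in\F(s).
\]
\end{theorem}
\begin{proof}[Proof of Theorem \ref{t:local}] See Appendix~\ref{appD}.\end{proof}

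The point is the coefficient one in front of $\Lambda(s)$. Taking for $\theta$ a pilot estimate leads to the following inequality.

\begin{theorem}[Oracle inequality with the exact constant]\label{t:sharp}
For every $\alpha\in(0,1/2]$ there is an estimator $\widetilde f$ such that, for all $f^0,f\in\R^n$ and with $s=w(\partial f)$,
\[
\ex\norm{\widetilde f-f^0}_n^2\le(1+C\alpha)\left(\norm{f-f^0}_n^2+\frac{2\sigma^2}{n}\Lambda(s)\right)
+\frac{C\sigma^2}{n}\left(\log n+\frac{p(s)}{\alpha^3}\log\frac{\log n}{\alpha}\right).
\]
\end{theorem}
\begin{proof}[Proof of Theorem \ref{t:sharp}] See Appendix~\ref{appD}.\end{proof}

\begin{Coro}[Exact asymptotic minimax risk]\label{c:sharp}
Along any sequence of weighted graphs and budgets such that
\begin{equation}\label{e:regime}
\frac{\log n+p(s)\log\log n}{\Lambda(s)}\to0,
\end{equation}
it holds that
\[
\Risk(s)=(2+o(1))\,\frac{\sigma^2}{n}\,\Lambda(s).
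\]
\end{Coro}
\begin{proof}[Proof of Corollary \ref{c:sharp}] See Appendix~\ref{appD}.\end{proof}

\begin{remark}
Condition \eqref{e:regime} asks for many pieces and for an entropy per piece of larger order than $\log\log n$. Example~\ref{x:spider} shows that the threshold $\log\log n$ cannot be lowered in general.
\end{remark}

\section{Trees and other examples}\label{sec6}

\begin{Coro}[Arbitrary trees]\label{c:trees}
Consider trees with unit weights, $n$ vertices and $\ell$ leaves, and integer budgets $s$. If $s\to\infty$ and $\log(n/s)/\log\log n\to\infty$, then
\[
\Risk(s)=(1+o(1))\,\frac{\sigma^2s}{n}\max\left\{\log\frac ns,\ 2\log\frac\ell s\right\}.
\]
\end{Coro}
\begin{proof}[Proof of Corollary \ref{c:trees}] See Appendix~\ref{appE}.\end{proof}

Thus the shape of a tree matters only through its number of leaves, and to first order branching costs nothing until $\ell$ exceeds $\sqrt{ns}$.

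\begin{example}[Tori, hypercubes and complete graphs]
Let $\G$ be $\Delta$-regular and $\Delta$-edge-connected, with unit weights. Then $\gamma_m=\Delta$ for all $m$ and $b_m=\Delta$ for $m\ge2$. If $k=\lfloor s/\Delta\rfloor\in[n]$, then $\Lambda(s)=\varphi(k,n)\asymp H(s)$ and $p(s)\le2s/\Delta$. Hence $\Risk(s)\asymp\sigma^2k\log(en/k)/n$. If $k\to\infty$ and $\log(n/k)/\log\log n\to\infty$, then $\Risk(s)\sim2\sigma^2k\log(n/k)/n$.
\end{example}

\begin{example}[Effective resistance does not give the rate]\label{x:ladder}
Let $\Delta\ge3$. Form a row of $\Delta^2$ cliques of size $\Delta$ and join consecutive cliques by perfect matchings. Take two such rows and connect them by one edge, a rung, at every $\Delta$-th position. Then $n=2\Delta^3$ and every nontrivial cut has at least $\Delta-1$ edges.

The indicator $f^0$ of one row has $\Delta$ jumps, and $H(\Delta)\le2+\log n$. Theorem~\ref{t:oracle} gives the risk bound $C\sigma^2\log n/n$. On the other hand each rung has effective resistance at least $1/2$. To see this, short each clique, and short together all cliques at least $\Delta$ positions away from the rung. So both remainders of \citet{fan18} at $f^0$ are at least of order $\sigma^2n^{1/3}/n$.
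\end{example}

\begin{example}[The factor $\log\log n$ in \eqref{e:regime} is needed]\label{x:spider}
Let $N\to\infty$ through perfect squares and put $s=N^{5/2}$. Attach $N^2$ paths with $N^N$ vertices each to a common centre. On each path, give weight one to the edges that cut off the last $N^i$ vertices, $i\in[N]$. All other edges get weight $s+1$.

Contracting the heavy edges leaves a tree with $N^3$ edges and $N^2$ leaves. The computation in Appendix~\ref{appE} gives $\Lambda(s)\sim(s/4)\log N$. Also $p(s)=s+1$ and $\log n\sim N\log N$, so the ratio in \eqref{e:regime} tends to $4$.

The Gram matrix of the $N^3$ normalized indicators of the tails is block diagonal with entries $N^{-\abs{i-j}/2}$, so it tends to the identity in operator norm. Any $s$ of these indicators span a subspace of $\F(s)$. Therefore $n\Risk(s)/\sigma^2\ge(1-o(1))\varrho(s,N^3)=(4+o(1))\Lambda(s)$, and the conclusion of Corollary~\ref{c:sharp} fails.
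\end{example}

\section{Conclusion}\label{sec7}

The minimax rate for piecewise constant signals is now known on every weighted graph, and so is the exact constant in the sparse regime. Trees turn out to govern the general case. The Gomory--Hu tree gives the rate outside the low-complexity range, and a packing of spanning trees gives an estimator that attains it adaptively.

Some questions remain. We have assumed $\sigma$ known. The estimator \eqref{e:est} runs in polynomial time, but we have not tried to make it fast, and when $H(s)\le2+\log n$ its guarantee can exceed the minimax rate by an additive term of order $\sigma^2\log n/n$. We do not know whether the constant in Corollary~\ref{c:sharp} can be attained in polynomial time on every graph.

\appendix

\section{Proofs of Section \ref{sec2}}\label{appA}

We use the following observation several times. If $f$ changes value only across a set $F$ of edges of $\T$, then each edge in $\partial f$ crosses one of the cuts defined by the edges of $F$. Hence
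\begin{equation}\label{e:dominate}
w(\partial f)\le\text{total weight of $F$ in $\T$}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:disjoint}]
(a) The first $m$ edges of $\T$ form a tree on the $m+1$ components left by deleting them. At least half of the nodes of any tree have degree at most two. By \eqref{e:dominate} the corresponding components belong to $\Cu(2\gamma_m)$.

(b) Pick a vertex in each set. Any two of these vertices are separated by a cut of weight at most $t$. So they lie in different components of $\T$ once all edges of weight at most $t$ are deleted. There are thus at least $m$ such edges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:packing}]
The case $r=0$ is trivial. Let $x$ minimize $\sum_ex_e^2/w_e$ over the convex hull of the incidence vectors of the spanning trees of $\G_r$. By Carath\'eodory's theorem, $x_e=\pr(e\in T)$ for a random tree $T$ with at most $(r+1)^2$ values, each of positive probability. The point $x$ and this decomposition are computable in polynomial time \citep{fuji80,grot88}.

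By first order optimality, every value of $T$ is a minimum spanning tree for the lengths $x_e/w_e$. Its edges have positive length. An edge with $x_e=0$ could be exchanged into $T$ to shorten it, so all $x_e$ are positive. Put $\tau_e=w_e/x_e$, which gives (a).

For (b) let $t=\tau_{e_i}$, and suppose that the edges with $\tau_e>t$ form $j+1$ connected components. Every minimum spanning tree spans each of these components with such edges, and so has exactly $j$ edges with $\tau_e\le t$. In particular $j\ge i$, and
\[
\sum_{e:\tau_e\le t}w_e\le t\sum_{e:\tau_e\le t}x_e=tj .
\]
The boundaries of the components therefore have total weight at most $2tj$, and fewer than $j/2$ of them weigh more than $4t$. This leaves at least $\lceil j/2\rceil+1$ disjoint nonempty sets in $\Cu(4t)$. Lemma~\ref{l:disjoint}(b) gives $\gamma_{\lceil i/2\rceil}\le\gamma_{\lceil j/2\rceil}\le4t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:model}]
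Write $H=H(s)$. Take $K=\lceil H\rceil\le n$ and $r=\#\{m:\gamma_m\le s\}$. If $f_u\ne f_v$, then the piece of $u$ is a cut of weight at most $s$ between $u$ and $v$. Hence $f$ is constant on each node of $\G_r$. If $r=0$ we are done. Otherwise $H\ge1+\log(er)$, so the choices of $r$, $T$ and $K$ contribute at most $C+4\log(r+1)+2\log K\le CH$ to $\log(1/\pi_\mu)$.

We claim that
\begin{equation}\label{e:profile}
\log(em/K)\le2H\gamma_m/s\qquad\text{for }K\le m\le r.
\end{equation}
Let $k=\lfloor s/\gamma_m\rfloor\ge1$, so that $k\ge s/(2\gamma_m)$. If $k\ge m$, then $H\ge1+\varphi(m,m)>K$, which is false. So $k<m$ and $k\le\varphi(k,m)\le H\le K$. It follows that $k\log(em/K)\le\varphi(k,m)\le H$, which proves \eqref{e:profile}.

By Lemma~\ref{l:packing}(a), $\ex\sum_{e\in T\cap\partial f}\tau_e=w(\partial f)\le s$. Choose a tree $T$ for which this sum is at most $s$, and let $B$ be the set of gaps across which $f$ changes. Then $f\in W_\mu$.

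Put $c_i=1+2\max\{0,\log(i/(2K))\}$. For $2K<i\le r$ and $m=\lceil i/2\rceil$, inequality \eqref{e:profile} and Lemma~\ref{l:packing}(b) give
\[
c_i\le2\log(em/K)\le16H\tau_{e_i}/s .
\]
The route of each $a\in B$ contains an edge $e_i\in\partial f$, and $i\ge\rho(a)$. Each edge lies on at most two routes. Therefore
\[
\abs B+\sum_{a\in B}\log\frac1{q_a}=\sum_{a\in B}c_{\rho(a)}\le2\sum_{i:\,e_i\in\partial f}c_i\le4K+32H .
\]
Each $i$ is the rank of at most two gaps, so
\[
\sum_{a\in[r]}\log(1+q_a)\le2\sum_{i\ge1}\min\{1,(2K/i)^2\}\le8K .
\]
Given $(r,T,K)$, the probability of $B$ is $\prod_{a\in B}q_a/\prod_{a\in[r]}(1+q_a)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cuts}]
At most $e^{CH(s)}$ models have $\pi_\mu\ge e^{-CH(s)}$, which proves the first claim. The space $W_\mu$ contains $2^{d_\mu}$ indicator vectors, so $\log\abs{\Cu(s)}\le CH(s)$.

Conversely, $\Cu(s)$ always contains $\emptyset$ and $V$. Suppose $k\le m$ and $k\gamma_m\le s$. Any set of at most $k$ of the first $m$ edges of $\T$ is the boundary in $\T$ of exactly two vertex sets, and these belong to $\Cu(s)$ by \eqref{e:dominate}. Thus $\abs{\Cu(s)}\ge2\max\{2^k,(m/k)^k\}$.
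\end{proof}

\section{Proofs of Section \ref{sec3}}\label{appB}

\begin{proof}[Proof of Theorem \ref{t:oracle}]
\citet{leun06} prove that, for any finite family of subspaces and any prior on it, the estimator \eqref{e:est} satisfies
\[
\ex\norm{\widehat f-f^0}^2\le\min_\mu\left\{\dist^2(f^0,W_\mu)+\sigma^2d_\mu+4\sigma^2\log(1/\pi_\mu)\right\}.
\]
For a given $f$, insert the model of Lemma~\ref{l:model} with $s=w(\partial f)$ and divide by $n$.

There are at most $n^4$ triples $(r,T,K)$. Fix one. Up to a known factor that does not depend on $B$, the weight $\omega_\mu$ is a product over runs. A run $I\subseteq V$ with sample mean $\bar Y_I$ contributes
\[
\exp\Big(-\frac12-\frac1{4\sigma^2}\sum_{v\in I}(Y_v-\bar Y_I)^2\Big),
\]
multiplied by $q_a$ if $I$ is preceded by gap $a$. The usual forward and backward recursions sum these products over all segmentations of each initial and each final segment of the list, in $O(n^2)$ operations. This gives, for every possible run $I$, the total weight of the sets $B$ that produce it. The weighted sum of the vectors $\bar Y_I1_I$ then takes $O(n^2)$ further operations by cumulative sums.
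\end{proof}

\section{Proofs of Section \ref{sec4}}\label{appC}

Since $\F(s)$ is a cone, we take $\sigma=1$ from now on.

\begin{proof}[Proof of Theorem \ref{t:rate}]
The upper bound on $\Risk(s)$ follows from Theorem~\ref{t:oracle}. If $k\le m$ and $kb_m\le s$, take $m$ disjoint nonempty sets in $\Cu(b_m)$. Their normalized indicators are orthonormal, and any linear combination of $k$ of them lies in $\F(s)$. Hence
\begin{equation}\label{e:embed}
n\Risk(s)\ge\varrho(k,m),
\end{equation}
and \eqref{e:sparse1} gives $n\Risk(s)\ge c\Lambda(s)$.

If $k\le m$ and $k\gamma_m\le s/2$, then $\lceil k/2\rceil b_{\lceil m/2\rceil}\le s$ by Lemma~\ref{l:disjoint}(a). Also $\varphi(\lceil k/2\rceil,\lceil m/2\rceil)\ge\varphi(k/2,m/2)=\varphi(k,m)/2$. So $H(s/2)\le1+2\Lambda(s)\le3\Lambda(s)$.

Finally suppose that $H(s)>1$ and let $(k,m)$ attain the maximum in $H(s)$. If $k\ge2$, the pair $(\lfloor k/2\rfloor,m)$ is admissible for $s/2$, and $\lfloor k/2\rfloor\ge k/3$. Thus $H(s)\le3H(s/2)$. If $k=1$, then $H(s)\le2+\log n$; if moreover $s\ge2\gamma_{n-1}$, the same pair is admissible for $s/2$. Together with Corollary~\ref{c:cuts}, this proves the remaining claims.
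\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Write $H=H(s/2)$ and $\Xi=H+\mathfrak d(s)+\log L(s)$.

\medskip\noindent\textbf{Lower bound.}
Theorem~\ref{t:rate} gives $n\Risk(s)\ge cH\ge c$. Suppose that $\F(s)$ contains $N$ points whose pairwise distances are within a factor two of each other. Rescale them so that the squared distances are a small multiple of $\log N$. Fano's inequality then gives $n\Risk(s)\ge c\log N$.

The indicators of the family that defines $\mathfrak d(s)$ are such points. For a second family, pick one set of $\Cu(s)$ from every third scale counted by $L(s)$. The sizes of any two differ by a factor of at least four, so their normalized indicators have squared distance in $[1,2]$. Hence $n\Risk(s)\ge c\,\Xi$.

\medskip\noindent\textbf{A covering bound.}
We show that any $\Theta\subseteq\F(s)$ of diameter at most $2$ is covered by $e^{C\Xi}$ balls of radius $1/4$.

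Let $f\in\Theta$. The boundaries of its pieces have total weight at most $2s$, so at most three of them weigh more than $s/2$. Let $U$ be the union of the other pieces. Merge these other pieces greedily into groups whose boundary weights sum to at most $s/2$. When no two groups can be merged, at most seven remain. If $U'$ is the union of a group, then $1_{U'}$ and $f1_{U'}$ belong to $\F(s/2)$.

By Corollary~\ref{c:cuts} we can therefore split $\Theta$ into $e^{CH}$ classes, in each of which $U$ is fixed and $f1_U$ lies in a fixed subspace of dimension at most $CH$. Within a class, the vectors $f1_U$ are covered by $e^{CH}$ balls of radius $1/8$.

It remains to cover the vectors $f'=f1_{V\setminus U}$ of one class with radius $1/8$. They lie in $\F(s)$, take at most four values, and are within distance $2$ of each other. Fix one of them, say $\theta$, with values $z_1<\dots<z_q$. Let $g$ be obtained by rounding each value of $f'$ to a nearest $z_i$. Then $\norm{f'-g}\le2$ and $\norm{g-\theta}\le4$. The vector $f'-g$ is a sum of at most four terms $a1_A$ with $A\in\Cu(s)$, each of norm at most $2$. Moreover
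\[
g-\theta=\sum_{i<q}(z_{i+1}-z_i)\big(1_{\{g>z_i\}}-1_{\{\theta>z_i\}}\big).
\]
The sets in this sum belong to $\Cu(s)$. At each vertex no two terms have opposite signs, so each term has norm at most $4$.

Each of these at most seven terms can be approximated within $1/56$ from a list of $e^{C\Xi}$ vectors. Indeed, a Hamming ball in $\Cu(s)$ is covered by $e^{\mathfrak d(s)}$ balls of half the radius, with centres in $\Cu(s)$. For a term of $g-\theta$, apply this a bounded number of times to the ball of radius $16/(z_{i+1}-z_i)^2$ around $\{\theta>z_i\}$. For a term $a1_A$, first choose the scale $j$ of $\abs A$ in one of $L(s)$ ways. Then cover the ball of radius $2^{j+1}$ around $\emptyset$ by balls of radius $c2^j$, and round $a$, which satisfies $\abs a\le2^{1-j/2}$, to a multiple of $c2^{-j/2}$. This proves the covering bound.

\medskip\noindent\textbf{Upper bound.}
The rest is the classical argument of \citet{leca73} and \citet{birg83}. Take a maximal $\delta$-separated subset of $\F(s)$. By scaling and iterating the covering bound, it has at most $e^{C\Xi j}$ points within distance $2^{j+1}\delta$ of $f^0$, for each $j\ge2$. A given point at distance at least $2^j\delta$ from $f^0$ is at least as close to $Y$ as the net point nearest to $f^0$ with probability at most $\exp(-c4^j\delta^2)$. Let $\delta^2$ be a large multiple of $\Xi$ and sum over $j$. Least squares over the net then has expected squared error at most $C\Xi$.
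\end{proof}

\section{Proofs of Section \ref{sec5}}\label{appD}

\subsection{Preliminaries}

Theorem~\ref{t:local} is trivial for $s=0$, so fix $s>0$ together with $\theta$ and $\eta$. Write $p=p(s)$ and $\Lambda=\Lambda(s)$. Multiplying $s$ and all weights by the same number changes none of $\F(s)$, $p$ and $\Lambda$. In this subsection and in the proof of Theorem~\ref{t:local} we may thus assume that
\[
s=\Lambda+\log n .
\]
If $k\le m$ and $kb_m\le s$, then $k\le p$. Hence $\Lambda\le p\log(en)$. We put $\Gamma:=s+d_*$ and note that $p\le d_*\le\Gamma\le Cd_*\log n$.

\begin{lemma}[There are few disjoint sets]\label{l:few}
Let $t\ge0$. If $A_1,\dots,A_m$ are disjoint and nonempty and $\sum_iw(\partial A_i)\le mt+4\Gamma$, then $m\le\Gamma e^{t+2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:few}]
We first show that $b_i\ge\log(i/p)$ for all $i$. We may assume $i>p$, so that $b_i>0$. Let $k=\lfloor s/b_i\rfloor$. Since $\min\{k,i\}\le p$, we have $k\le p$, and so $k\log(i/p)\le\Lambda$. Therefore
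\[
(s/b_i)\log(i/p)\le(k+1)\log(i/p)\le\Lambda+\log n=s .
\]
Now order the sets by boundary weight. The $i$-th weight is at least $b_i$, so
\[
mt+4\Gamma\ge\sum_{i\le m}\log(i/p)\ge m\log\frac{m}{ep}.
\]
Either $m\le4\Gamma$, or this gives $m\le pe^{t+2}$.
\end{proof}

Let $w'$ be equal to zero on $\partial\theta$ and to $w$ elsewhere. For a set $X\subseteq V$ of marked vertices define
\[
\Psi_X(A):=w'(\partial A)+\abs{A\cap X},\qquad\psi_X(S):=\min_{A\supseteq S}\Psi_X(A).
\]
The function $\psi_X$ is nondecreasing and $\psi_X(\emptyset)=0$. The next lemma says that its increments can serve as code lengths for marked vertices.

\begin{lemma}[Adding one vertex]\label{l:options}
If $\psi_X(S)\le\Gamma$, then
\[
\sum_{y\in X}\exp\big(\psi_X(S)-\psi_X(S\cup\{y\})\big)\le M:=C\,\Gamma\log^2n .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:options}]
Drop the subscript $X$ and put $g=\psi(S)$. For an integer $t\ge1$ let $\Y$ be the set of $y\in X$ with $\psi(S\cup\{y\})\le g+t$, and let $N=\abs\Y$. It suffices to show that
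\begin{equation}\label{e:N}
N\le16\,t\,\Gamma e^{t+2}.
\end{equation}
Indeed, increments in $[t-1,t]$ then contribute at most $16e^3t\Gamma$ to the sum, and those larger than $\log n$ contribute at most one in total. To prove \eqref{e:N} we may assume $N\ge\max\{2t,4\Gamma\}$. For $y\in\Y$ choose $A_y\supseteq S\cup\{y\}$ with $\Psi(A_y)\le g+t$.

\medskip\noindent\textbf{Step 1: a subfamily with little overlap.}
Let $h=\sum_{y\in\Y}1_{A_y}$. An edge $\{u,v\}$ leaves exactly $\abs{h_u-h_v}$ of the sets $\{h\ge j\}$, and it leaves at least that many of the sets $A_y$. Hence
\[
\sum_{j=1}^N\Psi(\{h\ge j\})\le\sum_{y\in\Y}\Psi(A_y)\le N(g+t).
\]
Each set on the left contains $S$, so each term is at least $g$. The first $2t$ terms therefore sum to at most $Nt+2tg$. Each of them is at least $\abs{\{h\ge2t\}\cap X}$, which is thus at most $N/2+\Gamma$. So at least $N/4$ elements $y\in\Y$ have $h_y<2t$.

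Join two such elements $y,y'$ if $y\in A_{y'}$ or $y'\in A_y$. The resulting graph has average degree at most $4t-1$. By Tur\'an's theorem it has an independent set $\Y'$ of size $m\ge N/(16t)$.

\medskip\noindent\textbf{Step 2: the private parts have small boundary.}
Let $h'=\sum_{y\in\Y'}1_{A_y}$ and $P_y=A_y\cap\{h'=1\}$ for $y\in\Y'$. These sets are disjoint, and $y\in P_y$. We claim that
\begin{equation}\label{e:petals}
\sum_{y\in\Y'}w'(\partial P_y)+\sum_{j=3}^m\Psi(\{h'\ge j\})\le\sum_{y\in\Y'}\Psi(A_y).
\end{equation}
Each marked vertex is counted at least as often on the right as on the left. For an edge $\{u,v\}$ let $I_u=\{y\in\Y':u\in A_y\}$, define $I_v$ likewise, and suppose that $\abs{I_u}\ge\abs{I_v}$. On the right the edge is counted $\abs{I_u\triangle I_v}$ times. On the left there are three cases.
\begin{itemize}
\item If $\abs{I_u}\le2$, only the first sum contributes. The count is zero if $I_u=I_v$. Otherwise it is the number of singletons among $I_u,I_v$, which is at most $\abs{I_u\triangle I_v}$.
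\item If $\abs{I_u}\ge3$ and $\abs{I_v}=1$, the count is $1+(\abs{I_u}-2)=\abs{I_u}-\abs{I_v}$.
\item If $\abs{I_u}\ge3$ and $\abs{I_v}\ne1$, only the second sum contributes, at most $\abs{I_u}-\abs{I_v}$ times.
\end{itemize}
This proves \eqref{e:petals}. Each term of its second sum is at least $g$, so $\sum_yw'(\partial P_y)\le mt+2g$. Passing from $w'$ to $w$ adds at most $2w(\partial\theta)\le2s$. Thus $\sum_yw(\partial P_y)\le mt+4\Gamma$, and Lemma~\ref{l:few} gives \eqref{e:N}.
\end{proof}

Pieces of different sizes will be described with marked sets of different densities. The next lemma ensures that an edge between two such pieces is paid for only once.

\begin{lemma}[Telescoping over scales]\label{l:telescope}
Let $X_0\supseteq\dots\supseteq X_J$ and $\emptyset=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_J=V$. Write $\psi_j=\psi_{X_j}$, $S_j=(U_j\setminus U_{j-1})\cap X_j$ and $S^j=S_0\cup\dots\cup S_j$, with $S^{-1}=\emptyset$. Then
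\[
\sum_{j=0}^J\big(\psi_j(S^j)-\psi_j(S^{j-1})\big)\le w'\Big(\bigcup_j\partial U_j\Big)+\sum_{j=0}^J\abs{S_j}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:telescope}]
Write $\Psi_j=\Psi_{X_j}$. Let $E_j$ be the set of edges between $U_j\setminus U_{j-1}$ and $V\setminus U_j$. These sets partition $\bigcup_j\partial U_j$. For $A\supseteq U_{j-1}$ we have $\partial(A\cup U_j)\subseteq\partial A\cup E_j$. Hence
\begin{equation}\label{e:new}
\psi_j(U_j)-\psi_j(U_{j-1})\le w'(E_j)+\abs{S_j}.
\end{equation}

Put $\zeta_j=\psi_j(U_j)-\psi_j(S^j)\ge0$ and $\zeta_{-1}=0$. For $j\ge1$, submodularity of the cut function and the inclusion $X_j\subseteq X_{j-1}$ give, for all $A$ and $A'$,
\[
\Psi_j(A\cup A')+\Psi_{j-1}(A\cap A')\le\Psi_j(A)+\Psi_{j-1}(A').
\]
Let $A$ attain $\psi_j(S^{j-1})$ and let $A'$ attain $\psi_{j-1}(U_{j-1})$. Then $A\cup A'\supseteq U_{j-1}$ and $A\cap A'\supseteq S^{j-1}$, so
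\[
\psi_j(U_{j-1})-\psi_j(S^{j-1})\le\zeta_{j-1}.
\]
This also holds for $j=0$. Adding \eqref{e:new} gives
\[
\psi_j(S^j)-\psi_j(S^{j-1})+\zeta_j\le w'(E_j)+\abs{S_j}+\zeta_{j-1}.
\]
Now sum over $j$.
\end{proof}

The last preliminary converts a Kullback--Leibler divergence into a risk bound with the factor two. It is a known consequence of the relation between information and filtering error \citep{dunc70,brow08,verd10}. We include the argument.

\begin{lemma}[From divergence to risk]\label{l:kl}
Let $Q$ be a finite mixture of possibly degenerate Gaussian laws on $\R^n$, and let $Z\sim\N_n(f^0,\nu\Id)$. There is an estimator $\check f(Z)$ such that, for all $f^0$,
\[
\ex\norm{\check f-f^0}^2\le2\nu\KL\big(\N_n(f^0,\nu\Id)\,\big\|\,Q*\N_n(0,\nu\Id)\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:kl}]
By scaling let $\nu=1$. Adding an independent Brownian bridge to $tZ$ gives a Brownian motion $(Z_t)_{t\le1}$ with drift $f^0$ and $Z_1=Z$. Put
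\[
\mathcal L_t=\int\exp\big(\langle g,Z_t\rangle-t\norm g^2/2\big)\,dQ(g),
\]
and let $m_t$ be the posterior mean of $g$ given $Z_t$ under the prior $Q$. It\^o's formula gives $d\log\mathcal L_t=\langle m_t,dZ_t\rangle-\frac12\norm{m_t}^2dt$. Since $m_t$ grows at most linearly in $Z_t$, the martingale part has mean zero. The divergence therefore equals
\[
\ex\Big[\langle f^0,Z_1\rangle-\tfrac12\norm{f^0}^2-\log\mathcal L_1\Big]=\frac12\,\ex\int_0^1\norm{m_t-f^0}^2dt .
\]
Take $\check f=\ex[\int_0^1m_t\,dt\mid Z]$, which does not depend on $f^0$, and use Jensen's inequality.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{t:local}]
\textbf{The family.}
Take one of the at most $n^2$ trees of Lemma~\ref{l:packing} for $r=n-1$, and identify $V$ with $[n]$ through its depth-first order. For $0\le j\le J:=\lfloor\log_2n\rfloor$ let $X_j$ be the set of multiples of $2^j$ in $[n]$, and write $\psi_j=\psi_{X_j}$. For sets $S_j\subseteq X_j$ put $S^j=S_0\cup\dots\cup S_j$ and $\delta_j=\psi_j(S^j)-\psi_j(S^{j-1})$. Call $(S_0,\dots,S_J)$ admissible if
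\[
\sum_j\abs{S_j}\le d_*,\qquad\max_j\psi_j(S^j)\le\Gamma,\qquad\sum_j\delta_j\le\Gamma .
\]
To an admissible sequence attach the span of the indicators of the blocks
\[
\{x,\dots,x+2^j-1\}\cap[n],\qquad x\in S_j,\quad 0\le j\le J.
\]
Let $\W$ consist of these spaces, for all the trees. Their dimensions are at most $d_*$.

\medskip\noindent\textbf{Its size.}
Fix a tree, the sets $S_0,\dots,S_{j-1}$ and a size $k_j$. A set $S_j$ of this size can be listed in $k_j!$ orders. In each order, $\delta_j$ is the sum of the increments of $\psi_j$ caused by adding the elements one at a time. If $\psi_j(S^j)\le\Gamma$, Lemma~\ref{l:options} applies at every step. So the sum of $e^{-\delta_j}$ over all such $S_j$ is at most $M^{k_j}/k_j!$.

We sum successively over $S_J,\dots,S_0$, and then over the sizes by the multinomial theorem:
\[
\sum_{\text{admissible}}\exp\Big(-\sum_j\delta_j\Big)\le\sum_{0\le k\le d_*}\frac{((J+1)M)^k}{k!}\le\left(\frac{e(J+1)M}{d_*}\right)^{d_*}\le(C\log^4n)^{d_*}.
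\]
Each term on the left is at least $e^{-\Gamma}$, and $\Gamma=\Lambda+\log n+d_*$. Accounting for the choice of the tree gives the stated bound on $\log\abs\W$.

\medskip\noindent\textbf{Choice of the tree.}
Let $f\in\F(s)$. If $p\le n-1$, then $p\gamma_p>s$; otherwise \eqref{e:dominate} would give a signal in $\F(s)$ with $p+1$ pieces. By Lemma~\ref{l:packing}(b), $\tau_{e_i}>s/(4p)$ for all $i>2p$. Part (a) of that lemma then gives
\[
\ex\abs{T\cap(\partial f\cup\partial\theta)}\le2p+\frac{4p}{s}\cdot2s=10p .
\]
Each tree edge lies on at most two routes. So for some tree the pair $(f,\theta)$ changes across at most $20p$ gaps. We use the order of that tree.

\medskip\noindent\textbf{Choice of the sequence.}
Let $P_1,P_2,\dots$ be the nonempty intersections of a piece of $f$ with a piece of $\theta$. Suppose that $P_a$ consists of $r_a$ maximal intervals, so that $\sum_ar_a\le21p$. Let $j_a$ be the largest $j\ge0$ with $2^j\le\eta\abs{P_a}/r_a$, or zero if there is none. In both cases
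\begin{equation}\label{e:level}
2^{j_a}-1\le\eta\abs{P_a}/r_a<2^{j_a+1}.
\end{equation}
Let $U_j$ be the union of the $P_a$ with $j_a\le j$, and let $S_j=(U_j\setminus U_{j-1})\cap X_j$.

This sequence is admissible. First, \eqref{e:level} gives
\[
\sum_j\abs{S_j}\le\sum_a\big(2^{-j_a}\abs{P_a}+r_a\big)\le\frac3\eta\sum_ar_a\le d_* .
\]
Second, $\bigcup_j\partial U_j\subseteq\partial f\cup\partial\theta$ has $w'$-weight at most $s$, and $U_j\cap X_j\subseteq S^j\subseteq U_j$. Thus $\psi_j(S^j)\le\Psi_{X_j}(U_j)\le s+d_*=\Gamma$. Third, Lemma~\ref{l:telescope} gives $\sum_j\delta_j\le\Gamma$.

\medskip\noindent\textbf{Approximation.}
Consider one of the intervals of $P_a$. The blocks of length $2^{j_a}$ that start in $X_{j_a}$ and lie inside it cover all but at most $2(2^{j_a}-1)$ of its points. Their left endpoints belong to $S_{j_a}$. By \eqref{e:level}, at most $2\eta\abs{P_a}$ points of $P_a$ remain uncovered. The vector $f-\theta$ is constant on each $P_a$. Setting it to zero at the uncovered points therefore gives an element of the attached space, at squared distance at most $2\eta\norm{f-\theta}^2$.
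\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Put $\eta=\alpha^3$ and $\nu=1/(1-\alpha)$. With an independent $\xi\sim\N_n(0,\Id)$ form
\[
Y'=Y+\sqrt{(1-\alpha)/\alpha}\;\xi,\qquad Z=Y-\sqrt{\alpha/(1-\alpha)}\;\xi .
\]
These are independent Gaussian vectors with mean $f^0$ and covariances $\Id/\alpha$ and $\nu\Id$. Let $\widehat f$ be the estimator \eqref{e:est} computed from $Y'$ with noise variance $1/\alpha$.

Group the finitely many possible values $s$ of $w(\partial f)$ according to the pair $(\lceil\Lambda(s)\rceil,p(s))\in[n]^2$, and keep the largest value in each group. This leaves a set $\mathcal S$ of at most $n^2$ budgets. For $s\in\mathcal S$ let $\theta_s$ be a point of $\F(s)$ nearest to $\widehat f$, and let $\W_s$ be the family of Theorem~\ref{t:local} for $(s,\theta_s,\eta)$.

Let $Q$ be the mixture of the laws $\N_n(\theta_s,\nu(\eta^{-1}-1)\Pi_W)$, where $s$ is uniform in $\mathcal S$ and then $W$ is uniform in $\W_s$. Conditionally on $Y'$, apply Lemma~\ref{l:kl} to $Z$ and $Q$ to obtain $\check f$. Finally put $\widetilde f=\ex[\check f\mid Y]$, whose risk is at most that of $\check f$.

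Fix $f$, and let $s\in\mathcal S$ now denote the representative of $w(\partial f)$. This leaves $p$ unchanged and increases $\Lambda$ by at most one, and $f\in\F(s)$. Write $\theta=\theta_s$, $x_1=\norm{f-f^0}$ and $x_2=\norm{f-\theta}$. Choose $W\in\W_s$ with $\dist(f-\theta,W)\le\sqrt{2\eta}\,x_2$. We bound the mixture density from below by the term of $(s,W)$ and use the formula for the divergence between two Gaussian laws:
\[
\ex\big[\norm{\check f-f^0}^2\mid Y'\big]\le\nu\Big(2\log(n^2\abs{\W_s})+d_*\log\frac1\eta\Big)+\dist^2(f^0-\theta,W)+\eta\norm{f^0-\theta}^2 .
\]
By Theorem~\ref{t:local} the first term is at most
\[
(1+2\alpha)\,2\Lambda(s)+C\Big(\log n+\frac{p(s)}{\alpha^3}\log\frac{\log n}\alpha\Big).
\]
The other two terms are together at most
\[
(x_1+\sqrt{2\eta}\,x_2)^2+\eta(x_1+x_2)^2\le(1+2\alpha)x_1^2+4\alpha^2x_2^2 .
\]
By the choice of $\theta$ we have $x_2\le2\norm{f-\widehat f}$. Theorem~\ref{t:oracle} then gives $\ex x_2^2\le16x_1^2+CH(s)/\alpha$, and $H(s)\le C(\Lambda(s)+\log n)$ by Theorem~\ref{t:rate}. Taking expectations and dividing by $n$ finishes the proof.
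\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
For the upper bound take $f=f^0$ in Theorem~\ref{t:sharp} and use that $\Lambda$ and $p$ are nondecreasing. Pass to the limit with $\alpha$ fixed, and then let $\alpha\to0$.

For the lower bound let $(k,m)$ attain $\Lambda(s)$. Then $k\ge\Lambda(s)/\log(en)\to\infty$ and $\log(em/k)\ge\Lambda(s)/p(s)\to\infty$. The claim follows from \eqref{e:embed} and \eqref{e:sparse2}.
\end{proof}

\section{Proofs of Section \ref{sec6}}\label{appE}

\begin{proof}[Proof of Corollary \ref{c:trees}]
In a tree, a set with exactly one boundary edge contains a leaf. Hence $b_m=1$ for $2\le m\le\ell$ and $b_m\ge2$ for $m>\ell$. At least $n/2$ vertices have degree at most two, so $b_m\le2$ for $m\le\lceil n/2\rceil$. Maximizing separately over $m\le\ell$ and $m>\ell$ gives
\[
\Lambda(s)=\max\Big\{s\log\frac\ell s,\ \frac s2\log\frac ns\Big\}+O(s+\log n).
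\]
Moreover $p(s)=s+1$. Under the assumptions, both $\log n$ and $s\log\log n$ are $o(s\log(n/s))$. Thus \eqref{e:regime} holds and Corollary~\ref{c:sharp} applies.
\end{proof}

\end{document}
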